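\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\fls}{\mathbb F_{\ell^2}}
\newcommand{\fqs}{\mathbb F_{q^2}}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{One genus formula for all quotient curves of the GK curve}
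\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of the GK curve $\cX$ are given by $3\times3$ matrices. We show that the contribution of a matrix $A$ to the different is the number of points it fixes in one plane, plus a term that B\'ezout's theorem reads off from $\ker(A-I)$. This yields the genus of $\cX/L$ for every automorphism group $L$, tame or not. The genus theorems of Fanali and Giulietti follow by linear algebra, with three erroneous items corrected.
\end{abstract}

\maketitle

\section{Introduction}

A curve of genus $g$ over $\fqs$ is maximal if it has $q^2+1+2gq$ rational points. Maximality passes to quotients by groups of $\fqs$-automorphisms, so a maximal curve with many automorphisms is a source of many genera. For the Hermitian curve, see \cite{AQ,BMXY,CKT,GSX}.

For $q=\ell^3$, Giulietti and Korchm\'aros \cite{GK} found a maximal curve $\cX$ that is a cyclic cover of the Hermitian curve $\cH$ over $\fls$. A subgroup $L$ of $\Aut(\cX)$ induces a subgroup $\bar L$ of $\PGU(3,\ell)$. The main result of Fanali and Giulietti \cite{FG}, stated in thirteen theorems, gives the genus $g_L$ of $\cX/L$ for families of groups such that $\bar L$ lies in
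\begin{itemize}
\item[(A)] the stabilizer of a point of $\cH(\fls)$;
\item[(B)] the normalizer of a Singer group;
\item[(C)] the stabilizer of a self-polar triangle; or
\item[(D)] the stabilizer of a non-tangent line.
\end{itemize}
Their proof compares the fixed points of $L$ and $\bar L$ fibre by fibre, determines higher ramification groups, and imports the computations for $\cH/\bar L$ from \cite{AQ,CKT,GSX}.

Two of these types have since been treated more systematically. Anbar, Bassa and Beelen \cite{ABB} settled type (A), using element counts from \cite{GSX} and valuations from \cite{DM}. The closest work to ours is that of Beelen and Montanucci \cite[Thm.~2.1]{BM} on type (D). By a short argument with the cyclic cover $\cX/L\to\cH/\bar L$, they express $g_L$ through the number $N_L$ of orbits of $\bar L$ on $\cH(\fls)$ and the genus of $\cH/\bar L$. That genus must then be computed separately. Further results on quotients of $\cX$ are in \cite{GQZ,MW}.

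We prove that, for every $L$,
$$
2g_L-2=\frac{(\ell^3+1)(\ell^2-1)-(\ell^2-\ell+1)\sum_{A\in L,\,A\neq I}\nu(A)}{|L|}-N_L,
$$
where $\nu(A)\in\{0,1,\ell+1\}$ is the number of points, with multiplicity, that $\ker(A-I)$ cuts on $\cH$; see Theorem \ref{main}. The proof is one local identity followed by B\'ezout's theorem. It needs no genus of a quotient of $\cH$, no ramification filtration and no description of the short orbits. It does not distinguish the four types, nor tame from wild groups.

Sections \ref{sA}--\ref{sD} construct the groups and substitute them in the formula. Up to presentation these are the groups of \cite{FG}, which go back to \cite{AQ,CKT,GSX}. We recover all thirteen theorems, apart from three items that are false as printed; Remark \ref{errors} disproves and corrects these. Statements of \cite{FG} are numbered as in the arXiv version.

\section{The GK curve and its automorphism group}

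Let $\ell=p^h>2$ with $p$ prime, and put $m=\ell^2-\ell+1$. Then $m$ is odd and prime to $\ell-1$, $m\equiv3\pmod{\ell+1}$, and $9\nmid m$. Let $\K$ be the algebraic closure of $\F_p$, and $\Pi_n$ its group of $n$-th roots of unity. A superscript $(j)$ raises all entries of a vector or matrix to the $j$-th power.

Write points of $\mathbb P^3(\K)$ as $(\bu:Z)$ with $\bu=(X,Y,T)^t$. Define a matrix $D$ and a form on $\K^3$ by
$$
\langle\bu,\bu'\rangle=\bu^tD\bu'^{(\ell)}=-XX'^\ell+YT'^\ell+TY'^\ell .
$$
Its isotropic points form the non-singular plane curve $\cH$, and its isometries defined over $\fls$ form the group $\U(3,\ell)$. The GK curve $\cX$ is the closure of the curve given in the chart $T=1$ by
\begin{equation}\label{eqs}
y^\ell+y=x^{\ell+1},\qquad z^m=x^{\ell^2}-x .
\end{equation}
Like \cite{FG}, we start from its basic properties.

\begin{theorem}[\cite{GK}]\label{gk}
The curve $\cX$ is irreducible, non-singular and $\F_{\ell^6}$-maximal. It has degree $\ell^3+1$, and its genus $g$ satisfies $2g-2=(\ell^3+1)(\ell^2-2)$. Its only point with $T=0$ is $P_\infty=((0,1,0)^t:0)$. Finally, $|\Aut(\cX)|=m\,|\PGU(3,\ell)|$.
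\end{theorem}

Forgetting $Z$ gives a morphism $\phi:\cX\to\cH$ of degree $m$. By \eqref{eqs}, it identifies the set $\cO$ of points of $\cX$ on the plane $Z=0$ with $\cH(\fls)$. As $|\cO|=\ell^3+1=\deg\cX$, this plane meets $\cX$ transversally.

\begin{lemma}\label{aut}
$\Aut(\cX)$ consists of the maps $(\bu:Z)\mapsto(A\bu:Z)$ with
$$
A=\zeta^{-1}M,\qquad M\in\U(3,\ell),\qquad \zeta^m=\det M .
$$
\end{lemma}

\begin{proof}
Equations \eqref{eqs} give $y^{\ell^2}-y=x^\ell z^m$ and $xy^{\ell^2}-yx^{\ell^2}=y^\ell z^m$. So, in the chart $T=1$, they are equivalent to the homogeneous equations
$$
\langle\bu,\bu\rangle=0,\qquad \bu\times\bu^{(\ell^2)}=Z^mD\bu^{(\ell)} .
$$
The substitution $(\bu,Z)\mapsto(M\bu,\zeta Z)$ preserves the first, and multiplies both sides of the second by $\det(M)(M^t)^{-1}$. Hence it preserves $\cX$. Since $m\equiv 3\pmod{\ell+1}$, each $A$ arises from exactly $\ell+1$ pairs, namely $(cM,c\zeta)$ with $c\in\Pi_{\ell+1}$. This gives $m\,|\PGU(3,\ell)|$ automorphisms, which is all of them.
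\end{proof}

We identify an automorphism with its matrix $A$. Thus $\SU(3,\ell)\le\Aut(\cX)$. The scalar automorphisms form the group $\Lambda=\Pi_mI$, and $\cX/\Lambda=\cH$. For $d\mid m$ put $\Lambda_d=\Pi_dI$.

\section{The genus formula}

For $A\in\Aut(\cX)$ with $A\ne I$, let $f(A)$ be the number of points of $\cO$ fixed by $A$, and put
$$
\nu(A)=\begin{cases}
\ell+1&\text{if }\dim\ker(A-I)=2,\\
1&\text{if }\ker(A-I)\text{ is one-dimensional and isotropic},\\
0&\text{otherwise.}
\end{cases}
$$
For a subgroup $L$, let $\nu_L=\sum_{A\in L,\,A\ne I}\nu(A)$, and let $N_L$ be the number of orbits of $L$ on $\cO$.

\begin{theorem}\label{main}
For every subgroup $L$ of $\Aut(\cX)$,
\begin{equation}\label{formula}
2g_L-2=\frac{(\ell^3+1)(\ell^2-1)-m\,\nu_L}{|L|}-N_L .
\end{equation}
\end{theorem}

\begin{proof}
Let $A\ne I$ and $P\in\cX$. If $A$ fixes $P$, put $i_P(A)=\ord_P(t\circ A-t)$, where $t$ is any local parameter at $P$. Otherwise put $i_P(A)=0$. The Hurwitz formula and Hilbert's formula for the different \cite[Ch.~IV, \S1]{Se} say that
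\begin{equation}\label{hur}
(\ell^3+1)(\ell^2-2)=|L|(2g_L-2)+\sum_{A\in L,\,A\ne I}\ \sum_{P\in\cX}i_P(A).
\end{equation}

Scale the coordinate functions $(\bu:Z)$ so that they are regular and not all zero at $P$. Let $c_P(A)$ be the least order at $P$ of an entry of $A\bu-\bu$. Equivalently, $c_P(A)$ is the minimum of $\ord_P\lambda(A\bu-\bu)$ over any spanning set of linear forms $\lambda$ on $\K^3$. We claim that
\begin{equation}\label{local}
i_P(A)=\begin{cases}
c_P(A)+1&\text{if $P\in\cO$ and $A$ fixes $P$},\\
c_P(A)&\text{otherwise.}
\end{cases}
\end{equation}
If $A$ moves $P$, then $A\bu(P)\ne\bu(P)$ and both sides vanish. If $A$ fixes $P\notin\cO$, take $Z=1$. Then $t=\lambda(\bu-\bu(P))$ is a local parameter whenever $\lambda$ does not vanish on the tangent direction at $P$, and
$$
t\circ A-t=\lambda(A\bu-\bu).
$$
If $A$ fixes $P\in\cO$, then by transversality $t=Z/\lambda(\bu)$ is a local parameter whenever $\lambda(\bu(P))\ne0$, and
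$$
t\circ A-t=-\,t\,\frac{\lambda(A\bu-\bu)}{\lambda(A\bu)},
$$
where the denominator is a unit at $P$. In both cases the permitted forms $\lambda$ are those outside a hyperplane, so they span. This proves \eqref{local}.

The divisor $\sum_Pc_P(A)P$ is the pullback under $\phi$ of the divisor cut on $\cH$ by the linear equations $(A-I)\bu=0$. In the plane these equations define a line, a point or the empty set. A line cuts a divisor of degree $\ell+1$ by B\'ezout's theorem. A point cuts one of degree $1$ or $0$, according as it lies on the non-singular curve $\cH$ or not. Hence
$$
\sum_{P\in\cX}i_P(A)=f(A)+m\,\nu(A).
$$
By the orbit-counting lemma, $\sum_{A\ne I}f(A)=|L|N_L-(\ell^3+1)$. Substituting in \eqref{hur} gives \eqref{formula}.
\end{proof}

The parameter $Z/Y$ at $P_\infty$ already occurs in \cite[Sect.~4]{FG}. Letting the denominator vary is what makes the computation uniform in $A$ and $P$.

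Both $\nu$ and $f$ can be read off from eigenvalues. Part (ii) below is well known; compare \cite[Lemma 3.1]{BM}.

\begin{lemma}\label{eig}
Let $A=\zeta^{-1}M\ne I$ be as in Lemma \ref{aut}.
\begin{itemize}
\item[(i)] $\nu(A)\ne0$ if and only if $A$ is unipotent or $\zeta$ is an eigenvalue of $M$ outside $\fls$. In the second case the eigenvalues of $M$ are distinct and all lie outside $\fls$, and $\nu(A)=1$.
\item[(ii)] Let $M$ be non-scalar of order prime to $p$. Then $f(A)=\ell+1$ if $M$ has a repeated eigenvalue, $f(A)=2$ if $M$ has an eigenvalue in $\fls\setminus\Pi_{\ell+1}$, and $f(A)=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\nu(A)\ne0$, then $M\bu=\zeta\bu$ for an isotropic $\bu\ne0$. So $M$ preserves the flag $\K\bu\subset\bu^\perp=\{\bu'\mid\langle\bu',\bu\rangle=0\}$ and acts on $\K^3/\bu^\perp$ by $\zeta^{-\ell}$. As $\det M=\zeta^m$, the remaining eigenvalue is $\zeta^{\ell^2}$. Since $\zeta^{\ell^3+1}=(\det M)^{\ell+1}=1$, we have $\zeta\in\F_{\ell^6}$, and the eigenvalues are $\zeta,\zeta^{\ell^2},\zeta^{\ell^4}$. Either they coincide and $A$ is unipotent, or they are distinct and outside $\fls$.

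Conversely, a unipotent $A$ has $p$-power order, so it fixes one of the $\ell^3+1$ points of $\cO$, with eigenvalue $1$. If $M\bu=\zeta\bu$ with $\zeta\notin\fls$, then $\langle\bu,\bu\rangle=\zeta^{\ell+1}\langle\bu,\bu\rangle$ shows that $\bu$ is isotropic.

(ii) The matrix $M$ is diagonalizable, and $c\mapsto c^{-\ell}$ permutes its eigenvalues, preserving multiplicities. If this permutation is a $3$-cycle, no eigenvalue is in $\fls$, and $f(A)=0$. Otherwise all are in $\fls$, and eigenvectors for $c$ and $c'$ are orthogonal unless $cc'^\ell=1$. A transposition therefore gives two isotropic eigenvectors and a third that is orthogonal to both, hence not isotropic. The identity gives mutually orthogonal, hence non-degenerate, eigenspaces. These contain $0$ or $\ell+1$ points of $\cH(\fls)$, according as their dimension is $1$ or $2$.
\end{proof}

\begin{corollary}\label{prod}
Let $\Sigma\le\SU(3,\ell)$ have order prime to $p$ and contain no scalar matrix but $I$. Let $\alpha$ and $\beta$ count its non-trivial elements with $f=\ell+1$ and $f=2$, respectively. For $d\mid m$ and $L=\Sigma\times\Lambda_d$,
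\begin{equation}\label{tame}
g_L=1+\frac{\Delta_d-(\ell+1)\alpha-2\beta-m\nu_L/d}{2|\Sigma|},
\qquad \Delta_d=\frac{(\ell^3+1)(\ell^2-d-1)}{d}.
\end{equation}
If every element of $\Sigma$ has an eigenvalue in $\fls$, then $\nu_L=0$.
\end{corollary}

\begin{proof}
Substitute $|\Sigma|N_L=\ell^3+1+(\ell+1)\alpha+2\beta$ in \eqref{formula}. The last assertion follows from Lemma \ref{eig}(i).
\end{proof}

The next corollary is not needed below. For tame $L$ it has $\nu_L=0$ and is the comparison formula \cite[Prop.~3.2]{FG}.

\begin{corollary}
Let $d=|L\cap\Lambda|$, and let $g_{\bar L}$ be the genus of $\cH/\bar L$. If $\bar L$ acts freely on $\cH\setminus\cH(\fls)$, then
$$
g_L=g_{\bar L}+\frac{(m-d)\big((\ell+1)(\ell^2-1)-\nu_L\big)}{2|L|}.
$$
\end{corollary}

\begin{proof}
The groups $L$ and $L\Lambda$ have the same orbits on $\cO$ and the same unipotent elements. By the hypothesis and Lemma \ref{eig}(i), $\nu$ vanishes on their other elements. As $\cX/L\Lambda=\cH/\bar L$, it suffices to subtract the two instances of \eqref{formula}.
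\end{proof}

From now on, $d$ denotes any divisor of $m$.

\section{Curves $\cX/L$ with $\bar L$ of type (A)}\label{sA}

The matrices
$$
Q_{b,c}=\begin{pmatrix}1&0&b\\ b^\ell&1&c\\0&0&1\end{pmatrix},
\qquad b,c\in\fls,\quad c^\ell+c=b^{\ell+1},
$$
satisfy $Q_{b,c}Q_{b',c'}=Q_{b+b',\,c+c'+b^\ell b'}$. They form a subgroup $\cQ$ of $\SU(3,\ell)$ that acts regularly on $\cO\setminus\{P_\infty\}$. Put $E=\{c\mid c^\ell+c=0\}$.

Let $n\mid\ell^2-1$ be prime to $m/d$. This holds if $3\nmid n$, if $n\mid\ell-1$, or if $d=m$. Put $e=\gcd(n,\ell+1)$. Take $\rho\in\K$ of order $nd$, so that $a=\rho^m$ has order $n$. By Lemma \ref{aut}, with $M=\diag(1,a^\ell,a^{-1})$ and $\zeta=\rho/a$, the matrix
$$
R=\rho^{-1}\diag(a,a^{\ell+1},1)
$$
is an automorphism. It has order $nd$, and $RQ_{b,c}R^{-1}=Q_{ab,\,a^{\ell+1}c}$.

\begin{theorem}\label{thmA}
Let $U\le\cQ$ be normalized by $R$, and let the groups $V=\{b\mid Q_{b,c}\in U\text{ for some }c\}$ and $W=\{c\mid Q_{0,c}\in U\}$ have orders $p^v$ and $p^w$. For $L=U\rtimes\langle R\rangle$,
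$$
g_L=\frac{\ell^5+\ell^2-mp^w(p^v+\ell)-d\big(\ell^3+(e-1)\ell p^v-ep^{v+w}\big)}{2ndp^{v+w}} .
$$
For $d=m$ this equals $(\ell-p^w)(\ell-(e-1)p^v)/(2np^{v+w})$.
\end{theorem}

\begin{proof}
As $L$ fixes $P_\infty$, only $U$ contributes to $\nu_L$, by Lemma \ref{eig}(i). For $Q_{b,c}\ne I$, the kernel of $Q_{b,c}-I$ has dimension $2$ exactly when $b=0$. Hence
$$
\nu_L=(\ell+1)(p^w-1)+p^{v+w}-p^w .
$$
The elements $a'\in\Pi_n$ permute the $\ell^3/p^{v+w}$ orbits of $U$ on $\cO\setminus\{P_\infty\}$, through $(x,y)\mapsto(a'x,a'^{\ell+1}y)$. If $a'\ne1$ preserves the orbit of $(x,y)$, then $(a'-1)x\in V$. As $V$ is an $\F_p(a)$-space, $x\in V$. So the orbit meets the line $x=0$, in a coset $y_0+W\subseteq E$. Such an orbit is preserved exactly when $(a'^{\ell+1}-1)y_0\in W$. This holds for all $\ell/p^w$ cosets if $a'^{\ell+1}=1$, and only for $W$ otherwise. By the orbit-counting lemma,
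$$
n(N_L-1)=\ell^3/p^{v+w}+(e-1)\ell/p^w+(n-e).
$$
Now apply \eqref{formula}.
\end{proof}

This agrees with \cite{ABB}. It remains to exhibit the groups $U$. They are known from \cite{AQ,GSX}, and the criterion that opens the next proof is from \cite{BMXY}. Let $s$ and $r$ be the orders of $p$ modulo $n$ and $n/e$, so that $\F_p(a)=\F_{p^s}$ and $\F_p(a^{\ell+1})=\F_{p^r}$.

\begin{proposition}\label{exist}
Let $v\ge0$ and $0\le w\le h$, with $s\mid v$ and $r\mid w$. A group $U$ as in Theorem \ref{thmA} exists in each of the following cases.

For $p$ odd:
\begin{itemize}
\item[(a)] $v=0$; or $v\le h$ and $n\mid\ell-1$;
\item[(b)] $v\mid2h$, $v\nmid h$ and $w\ge v/2$.
\end{itemize}

For $p=2$ and $n=1$:
\begin{itemize}
\item[(c)] $v\le w$;
\item[(d)] $v\le j$ and $w\ge i$, where $j\mid 2h$, $i\mid h$ and $2^j-1\mid(\ell+1)(2^i-1)$;
\item[(e)] $v=w+1$ and $w=\deg F$, where $t^{h_0}-1\mid F\mid t^h-1$ in $\F_2[t]$ and $h_0$ is the largest power of $2$ dividing $h$.
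\end{itemize}
\end{proposition}

\begin{proof}
Let $V\subseteq\fls$ be an $\F_{p^s}$-space and $W\subseteq E$ an $\F_{p^r}$-space. For $p$ odd it suffices that $b^\ell b'-bb'^\ell\in W$ for all $b,b'\in V$: take $U=\{Q_{b,\,c+b^{\ell+1}/2}\mid b\in V,\ c\in W\}$. For $p=2$ and $n=1$ it suffices that $b^{\ell+1}\in W$ for all $b\in V$. Indeed $Q_{b,c}^2=Q_{0,b^{\ell+1}}$, so $\{Q_{b,c}\mid b\in V\}$ is elementary abelian modulo $W$, and we take for $U$ the preimage of a complement of $E/W$.

(a) Take $V\subseteq\F_\ell$ and any $W$.

(b) Take $V=\F_{p^v}$, on which $b\mapsto b^\ell$ has order $2$. Let $W$ contain $V\cap E$, which is an $\F_{p^r}$-space of size $p^{v/2}$.

(c) Take $V\subseteq\F_\ell$ and $W\supseteq\{b^2\mid b\in V\}$.

(d) Take $V\subseteq\F_{2^j}$ and $W\supseteq\F_{2^i}$.

(e) Let $t$ act on $\F_\ell$ by squaring, and let $W$ be the kernel of $F$. It has size $2^w$ by the normal basis theorem, is closed under squaring, and contains $\F_{2^{h_0}}$. As $h/h_0$ is odd, there is $\theta\in\F_{2^{2h_0}}$ with $\theta^\ell+\theta=1$, and then $\theta^{\ell+1}\in\F_{2^{h_0}}$. Take $V=W\oplus\F_2\theta$. For $b\in W$, both $b^{\ell+1}=b^2$ and $(b+\theta)^{\ell+1}=b^2+b+\theta^{\ell+1}$ lie in $W$.
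\end{proof}

Together these results give \cite[Thms.~4.5, 4.6]{FG}, where our $n,e,d$ are called $m$ (or $\bar m$), $d$, $d_2$. Case (a) covers 4.5(i),(ii),(iv) and 4.6(i), case (b) covers 4.5(iii) and 4.6(ii), and case (c) covers 4.5(v). Case (d) covers 4.5(vi),(vii),(viii), with $(j,i)=(v,w)$, $(2s,s)$, $(4s,2s)$ in the notation used there. For 4.5(ix), take in (e) the $h_0$-th power of a divisor of $t^{h/h_0}-1$ that is divisible by $t-1$.

\section{Curves $\cX/L$ with $\bar L$ of type (B)}

Put $\mu_2=\gcd(3,m)$. Here and below, $\eta_j=1$ if $j\mid\ell-1$, and $\eta_j=0$ otherwise.

\begin{theorem}\label{thmB}
For $n\mid m/\mu_2$ there is a group $L$ of order $nd$ whose quotient has genus
$$
g_0=1+\frac{m}{2nd}\big((\ell+2)m-(\ell+1)d-3\gcd(n,d)\big).
$$
If $p\ne3$, there is also one of order $3nd$ with $g_L=(g_0+2-2\eta_3)/3$.
\end{theorem}

\begin{proof}
All non-degenerate Hermitian forms on $\fls^3$ are equivalent, so we may use the space $\F_{\ell^6}$ with the form $\operatorname{Tr}_{\F_{\ell^6}/\fls}(ab^{\ell^3})$. Let $\Sigma$ consist of the multiplications by $c\in\Pi_n$. These are unitary, with eigenvalues $c,c^{\ell^2},c^{\ell^4}$ of product $1$. For $c\ne1$ the eigenvalues lie outside $\fls$, because $\gcd(n,\ell^2-1)=1$. So $\alpha=\beta=0$. By Lemma \ref{eig}(i), $\nu_L$ counts the pairs $(c,\zeta)\in\Pi_n\times\Pi_d$ with $c\ne1$ and $\zeta\in\{c,c^{\ell^2},c^{\ell^4}\}$. There are $3(\gcd(n,d)-1)$ of them. Since $(\ell+1)(\ell^2-1)+3=(\ell+2)m$, formula \eqref{tame} gives $g_0$.

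Now adjoin to $\Sigma$ the map $a\mapsto a^{\ell^2}$. It is unitary, and has determinant $1$ since it permutes a normal basis cyclically. The $2n$ new elements are non-scalar of order $3$ and determinant $1$, so their eigenvalues are the three cube roots of unity. Thus $\alpha$ and $\nu_L$ are unchanged, while $\beta=2n\eta_3$. Apply \eqref{tame} again.
\end{proof}

With $n=m/(\mu_2i_1)$ and $d=m/i_2$ we have
$$
g_0=1+\tfrac12\big((\ell+2)\mu_2i_1i_2-(\ell+1)\mu_2i_1-3\gcd(\mu_2i_1,i_2)\big).
$$
The gcd equals $i_1i_2/\lcm(i_1,i_2)$ if $3\nmid i_2$, and $i_1i_2/\lcm(i_1,i_2/3)$ if $3\mid i_2$. This gives \cite[Thms.~5.4, 5.6, 5.7]{FG}.

\section{Curves $\cX/L$ with $\bar L$ of type (C)}

Let $\mu_1$ be the largest power of $3$ dividing $\ell+1$. In this section and the next, all eigenvalues of elements of $\Sigma$ lie in $\fls$. So Corollary \ref{prod} reads
\begin{equation}\label{short}
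g_L=1+\frac{\Delta_d-(\ell+1)\alpha-2\beta}{2|\Sigma|},\qquad |L|=d\,|\Sigma| .
\end{equation}

\begin{theorem}\label{thmC}
Let $n$ and $n'$ divide $(\ell+1)/\mu_1$. Put $k=(\ell+1)/n$, and let $\varepsilon=1$ for odd $k$ and $\varepsilon=0$ for even $k$. Each row below gives a group $L$ satisfying \eqref{short}.
$$
\begin{array}{c|c|c|c|c}
&&|\Sigma|&\alpha&\beta\\\hline
\mathrm{(a)}&&nn'&n+n'+\gcd(n,n')-3&0\\
\mathrm{(b)}&&n&\gcd(n,2)-1&0\\
\mathrm{(c)}&p\ne2&2n^2&4n-3&\varepsilon n^2/2\\
\mathrm{(d)}&p\ne3&3n^2&3n-3&2\eta_3n^2\\
\mathrm{(e)}&p\ne2,3&6n^2&6n-3&3\varepsilon n^2/2+2\eta_3n^2
\end{array}
$$
\end{theorem}

\begin{proof}
We use an orthonormal basis and Lemma \ref{eig}(ii). For (a), take the matrices $(ab)^{-1/3}\diag(a,b,1)$ with $a\in\Pi_n$ and $b\in\Pi_{n'}$, the cube root being the unique one in $\Pi_{(\ell+1)/\mu_1}$. An eigenvalue is repeated when $a=1$, $b=1$ or $a=b$. For (b), take $\diag(a,a^{-1},1)$ with $a\in\Pi_n$.

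For $n'=n$, the group in (a) is the group $\Theta$ of all diagonal matrices of determinant $1$ with entries in $\Pi_n$. Embed $S_3$ in $\SU(3,\ell)$ as the permutation matrices multiplied by their signs. For (c), (d), (e), extend $\Theta$ by a subgroup of $S_3$ of order $2$, $3$, $6$, and add up the contributions of the cosets of $\Theta$.

The group $\Theta$ contributes $3n-3$ to $\alpha$. Up to factors in $\Pi_{\ell+1}$, the coset of a transposition consists of the matrices $\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)\oplus(1)$ with $a,b\in\Pi_n$, whose eigenvalues are $1,\pm\sqrt{ab}$. The $n$ pairs with $ab=1$ contribute to $\alpha$, and the $\varepsilon n^2/2$ pairs with $(ab)^{(\ell+1)/2}=-1$ contribute to $\beta$. Every element in the coset of a $3$-cycle has characteristic polynomial $t^3-1$, so that coset contributes $\eta_3n^2$ to $\beta$.
\end{proof}

Row (a) is \cite[Thm.~6.2]{FG}, and row (b) with $n=(\ell+1)/(\mu_1d_1)$ is \cite[Thm.~6.3]{FG}. Since $\Delta_d=(\ell+1)(\ell^2-1)(m/d-1)+kn(kn-3)$, rows (c), (d), (e) give
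$$
g_L=\bar g+\frac{(\ell+1)(\ell^2-1)}{2|\Sigma|}\Big(\frac md-1\Big),
$$
where $\bar g$ is, respectively,
$$
\frac{(k-2)^2-\varepsilon}{4},\qquad
\frac{k^2-3k+6-4\eta_3}{6},\qquad
\frac{k^2-6k+12-3\varepsilon-4\eta_3}{12}.
$$
For $p\ne3$ we have $\eta_3=1$ exactly when $3\nmid k$. So these are \cite[Thms.~6.4--6.6]{FG}, the last under the hypothesis $p\neq2,3$ of the subsection containing it.

\section{Curves $\cX/L$ with $\bar L$ of type (D)}\label{sD}

\begin{theorem}\label{thmD}
Each row below gives a group $L$ satisfying \eqref{short}.
$$
\begin{array}{c|l|c|c|c}
&&|\Sigma|&\alpha&\beta\\\hline
\mathrm{(a)}&n\mid\ell+1&n&\gcd(n,2)-1&0\\
\mathrm{(b)}&n\mid\ell-1&n&\gcd(n,2)-1&n-\gcd(n,2)\\
\mathrm{(c)}&n\mid\ell+1,\ n\text{ even}&2n&1&n\eta_4\\
\mathrm{(d)}&n\mid\ell-1,\ n\text{ even}&2n&1&n-2+n\eta_4\\
\mathrm{(e)}&p\ge5&24&1&16\eta_3+6\eta_4\\
\mathrm{(f)}&p\ge5,\ 16\mid\ell^2-1&48&1&16\eta_3+30\eta_4\\
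\mathrm{(g)}&p\ge7,\ 5\mid\ell^2-1&120&1&40\eta_3+30\eta_4+48\eta_5\\
\mathrm{(h)}&p\ne2,\ n\mid\frac{\ell^2-1}{\mu_1}&2n&e+\tilde e-1&n-e+\delta/2
\end{array}
$$
In the last row, $e=\gcd(n,\ell+1)$ and $\tilde e=\gcd(n,\ell-1)$, while $\delta=0$ if $n\mid(\ell^2-1)/2$ and $\delta=n$ otherwise.
\end{theorem}

\begin{proof}
The stabilizer of the vector $(1,0,0)^t$ in $\SU(3,\ell)$ is $\SU(2,\ell)\cong\SL(2,\ell)$. By Dickson's theorem \cite[II.8]{Hu}, under the stated conditions it contains cyclic groups (a), (b), dicyclic groups (c), (d), and the binary tetrahedral, octahedral and icosahedral groups (e), (f), (g). Their elements have eigenvalues $1,c,c^{-1}$ with $c\in\Pi_{\ell\pm1}$. By Lemma \ref{eig}(ii), $\alpha$ counts the unique involution, if present, and $\beta$ counts the elements whose order exceeds $2$ and divides $\ell-1$.

In (c) and (d), the $n$ elements outside the cyclic subgroup have order $4$. The groups (e), (f), (g) have $16$, $16$, $40$ elements of order $3$ or $6$, and $6$, $30$, $30$ elements of order $4$ or $8$. The group (g) also has $48$ elements of order $5$ or $10$. As $\eta_8=\eta_4$ in (f), rows (a)--(g) follow.

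For (h), take the matrices $\diag(\gamma^{1-\ell},\gamma^\ell,\gamma^{-1})$ with $\gamma\in\Pi_n$, and adjoin the involution $(X,Y,T)\mapsto(-X,T,Y)$, which normalizes them. The order of $\gamma^{\ell-1}$ is prime to $3$, so $I$ is the only scalar. The diagonal matrices contribute $e-1$ to $\alpha$ and $n-e$ to $\beta$. The other elements have eigenvalues $-c^{-2},c,-c$ with $c=\gamma^{(\ell-1)/2}$. Two of these coincide exactly when $c^6=1$, that is, for the $\tilde e$ values with $\gamma^{\ell-1}=1$. One lies outside $\Pi_{\ell+1}$ exactly for the $\delta/2$ values with $\gamma^{(\ell^2-1)/2}=-1$.
\end{proof}

Rows (a), (b) with $p=2$ give \cite[Thm.~7.2]{FG}. Rows (a)--(g) with $p$ odd and $n$ even give \cite[Thm.~7.3]{FG}. Row (h) gives the first item of \cite[Thm.~7.7]{FG}, and row (d) gives its second and third items.

\begin{remark}\label{errors}
Three items of \cite{FG} need correction.

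In Theorem 7.3 there, for $|L|=120d$ with $\ell\equiv1\pmod3$, $\ell\equiv3\pmod4$ and $\ell\equiv1\pmod5$, the constant $o=78$ should be $\beta=88$. For $\ell=31$ and $d=m$, the printed value gives the non-integer $1+740/240$.

The last two items of Theorem 7.7 there concern groups of order $2nd$, with $p$ odd and $n$ an odd divisor of $\ell-1$. For $n=d=1$ they claim a quotient by an involution of genus $(\Delta_1+2)/4$ or $(\Delta_1+4)/4$. But an involution is non-scalar and has a repeated eigenvalue, so $f=\ell+1$ and $\nu=0$ by Lemma \ref{eig}. Its quotient always has genus $(\Delta_1-\ell+3)/4$. Row (h) supplies a correct replacement for both items:
$$
g_L=\frac{\Delta_d-(\ell-1)n+2}{4n}.
$$
\end{remark}

\section{The case $\ell=5$}

Here $m=21$, and $\Delta_d=2898,\,882,\,306,\,18$ for $d=1,3,7,21$. For $|\Sigma|=2$, formula \eqref{short} gives the genera $724,220,76,4$. The fourth item of \cite[Thm.~7.7]{FG} gives instead $725,221,77,5$, which appear in the table of \cite[Sect.~8]{FG}. In fact no quotient $\cX/L$ has genus $725$, since $|L|\ge3$ forces $g_L\le484$ by \eqref{hur}.

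Theorem \ref{main} applies as easily to wild groups outside types (A)--(D). Take $\Sigma=A_5\le\mathrm{SO}(3,5)\le\SU(3,5)$ and $L=\Sigma\times\Lambda_d$. The $15$ involutions have $f=6$, and the $20$ elements of order $3$ have $f=0$. The $24$ elements of order $5$ are single Jordan blocks, with $f=\nu=1$. Hence $N_L=(126+90+24)/60=4$ and $\nu_L=24$, so $g_L=21/d-1$.

\end{document}
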